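\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\vs}{\vspace{2mm}}
\newcommand{\g}[1]{\langle #1\rangle}
\newcommand{\p}{{\bf p}}
\newcommand{\q}{{\bf q}}
\newcommand{\F}{{\bf F}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\spec}{spec}

\begin{document}

\title{Non-existence of $p$-adic quantum dilogarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that there is no quantum dilogarithm, in the sense of Andersen and Kashaev, over the additive group of a non-Archimedean local field, over the finite ad\`eles, or over any other nontrivial totally disconnected group. In fact, on such a group the constant $1$ is the only measurable function of modulus one satisfying the pentagon relation. We show that the pentagon relation gives rise to a commuting family of Markov operators on a discrete quotient of the group, and that these operators have a common subinvariant measure of exponential form. The same construction attaches a nonzero real character to every nontrivial solution with full spectrum over a group with a compact open subgroup. It yields a local $L^2$-estimate for the Fourier transform of the solution, which is an equality for the Garoufalidis--Kashaev dilogarithm.
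\end{abstract}


\maketitle

\tableofcontents

\section{Introduction}

The quantum dilogarithm of Faddeev and Kashaev \cite{FK} owes its role in quantum topology to the pentagon relation
\begin{align}
\label{1_eq:pentagon}
\varphi(\p)\,\varphi(\q)=\varphi(\q)\,\varphi(\p+\q)\,\varphi(\p).
\end{align}
In Faddeev's noncompact version \cite{F}, $\varphi$ is a function of modulus one on the real line, $\p,\q$ is a Heisenberg pair, and \eqref{1_eq:pentagon} is an identity of unitary operators \cite{W}, \cite{FKV}. Andersen and Kashaev \cite{AK2} observed that the relation makes sense over any self-dual locally compact abelian group $A$ with a Gaussian exponential $\g{x}$. They called $\varphi:A\to\mathbb{T}$ a quantum dilogarithm over $A$ if it satisfies \eqref{1_eq:pentagon} together with the inversion relation
\begin{align}
\label{1_eq:inversion}
\varphi(x)\varphi(-x)=c\,\g{x}
\end{align}
for a constant $c$. Such functions are the input for invariants of three-manifolds, for representations of mapping class groups, and for integrable lattice models \cite{K}, \cite{BKMS}. The groups
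\begin{align}
\mathbb{R},\qquad \mathbb{R}\times\mathbb{Z}/N\mathbb{Z},\qquad \mathbb{T}\times\mathbb{Z}
\end{align}
lead respectively to the Teichm\"uller TQFT \cite{AK1}, complex Chern--Simons theory \cite{AK2}, and the meromorphic 3D-index \cite{GK1}.

\vs

After $\mathbb{R}$, the most familiar self-dual groups are the finite abelian groups and the additive groups of the other local fields. For finite groups, Radchenko and Wheeler \cite{RW} note that \eqref{1_eq:pentagon} has only degenerate solutions. They obtain Stark units and near-group categories by allowing a defect in the relation, and in \cite[\S 6]{RW} they draw attention to the case of non-Archimedean local fields. For a local field $K$, Garoufalidis and Kashaev \cite{GK2} found the quantum dilogarithm
\begin{align}
\label{1_eq:GK}
\varphi(\alpha,x)=\alpha(1+x),\qquad (\alpha,x)\in\widehat{K^\times}\times K^\times,
\end{align}
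whose pentagon identity has a Mellin transform studied in \cite{Pad}. However, \eqref{1_eq:GK} is not a function on $K$, and for $K=\mathbb{R}$ it is not Faddeev's function. One is thus left with the following problem: does Faddeev's function have a $p$-adic counterpart, that is, is there a quantum dilogarithm over $\mathbb{Q}_p$?

\vs

We show that the answer is negative. Our main result, Theorem \ref{5_thm:main}, states that \emph{over a totally disconnected group the only measurable solution $\varphi:A\to\mathbb{T}$ of \eqref{1_eq:pentagon} is $\varphi=1$}. The inversion relation is not needed, and no regularity is assumed of $\varphi$ or of its Fourier transform. In particular, a local field carries a quantum dilogarithm if and only if it is Archimedean. The recent preprint \cite{Rig} also takes up the question of \cite{RW}, for $p$-adic fields and for local fields of large positive characteristic. We do not use its results and have not compared its hypotheses with ours in detail; the theorem proved here has no restriction on the characteristic and needs no field structure.

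\vs

The proof treats the pentagon relation as an addition law. Over $\mathbb{R}$, the quantum dilogarithm conjugates a sum of two $q$-commuting positive operators to a single one; this is the exponential property of Woronowicz \cite{W}, and the decomposition of the tensor square for the quantum plane of Frenkel and Kim \cite{FrK}. When $A$ has a compact open subgroup, there is a compact open subgroup $L$ modulo which the two summands commute. The addition law then becomes an ordinary random operation on a discrete quotient $D$ of $A/L$. More precisely, the average $j$ of $\varphi$ over the cosets of $L$ satisfies a product formula
\begin{align}
\label{1_eq:product}
j(x+a)\,j(x+b)=\sum_{c\in D}N(a,b;c)\,j(x+c),
\end{align}
in which $N(a,b;\cdot)$ is a probability distribution with
\begin{align}
\label{1_eq:diagonal}
N(a,b;a)\ge |j(b-a)|^2 .
\end{align}

\vs

The main difficulty is that unitarity controls the sum of $N(a,b;c)$ over $c$, whereas the decay of $j$ is governed by the sum over $b$. We get around it by observing that the Markov operators with kernels $N(a,\cdot\,;\cdot)$ commute. Products of their Green functions then give a common subinvariant measure, and averaging its logarithm gives a homomorphism $\theta:D\to\mathbb{R}$ with
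\begin{align}
\label{1_eq:subinvariant}
\sum_{b\in D}N(a,b;c)\,e^{2\theta(b)}\le e^{2\theta(c)}.
\end{align}
This step is akin to the construction of subinvariant and Haar measures on hypergroups by Jewett \cite{J} and Spector \cite{Sp}, and the appearance of exponentials is familiar from Choquet--Deny theory \cite{CD}. Our convolution has neither a unit nor an involution, so we give a direct argument. If $A$ is totally disconnected, then $D$ is a torsion group and $\theta=0$. Now \eqref{1_eq:diagonal} and \eqref{1_eq:subinvariant} give $\sum|j|^2\le1$, which is compatible with \eqref{1_eq:product} only for $\varphi=1$.

\vs

The construction applies to every group with a compact open subgroup, provided that the spectrum of $\varphi$ is a subgroup. In the last section we use it to show that a nontrivial solution with full spectrum, multiplied by $e^\theta$, has a locally square integrable Fourier transform, with a bound attained by \eqref{1_eq:GK}. We also show that a $p$-adic factor is not by itself an obstruction: $\mathbb{R}^2\times A$ always carries a quantum dilogarithm.

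\section{Quantum dilogarithm over a Gaussian group}

\subsection{Gaussian groups and the pentagon relation}

We follow the conventions of \cite[\S 6]{AK2} and \cite[\S 2.1]{GK2}. All groups are second countable, $\mathbb{T}$ is the unit circle, and functions that agree almost everywhere are identified.

\begin{definition}
A Gaussian group is a locally compact abelian group $A$ with a continuous function $\g{\cdot}:A\to\mathbb{T}$ such that $\g{-x}=\g{x}$, and such that
$$
\g{x;y}=\frac{\g{x+y}}{\g{x}\g{y}}
$$
is a bicharacter which identifies $A$ with its Pontryagin dual.
\end{definition}

We normalize the Haar measure so that
$$
(\F\psi)(x)=\int_A\g{x;y}\,\psi(y)\,dy
$$
is unitary on $L^2(A)$. We write $|C|$ for the measure of a set $C$, and $B^\perp$ for the annihilator of a subgroup $B$. For $f\in L^\infty(A)$, let $f(\q)$ be the operator of multiplication by $f$, and put
\begin{align}
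\label{2_eq:calculus}
f(\p)=\F f(\q)\F^{-1},\qquad f(\p+\q)=\g{\q}^{-1}f(\p)\g{\q}.
\end{align}
For the character $f=\g{s;\cdot}$ this gives
\begin{align}
\label{2_eq:Weyl}
(\g{s;\p}\psi)(x)=\psi(x+s),\qquad \g{s;\p+\q}=\g{s}\g{s;\q}\g{s;\p}.
\end{align}
Write $f_x(y)=f(x+y)$. Then
\begin{align}
\label{2_eq:covariance}
\g{x;\q}^{-1}f(\p)\g{x;\q}&=f_x(\p),\qquad
\g{x;\q}^{-1}f(\p+\q)\g{x;\q}=f_x(\p+\q),\\
\label{2_eq:other}
f(\p+\q)&=\g{\p}f(\q)\g{\p}^{-1}.
\end{align}
Indeed, for a character $f$, \eqref{2_eq:covariance} follows from \eqref{2_eq:Weyl}. It extends to all $f$ because both sides are weak$^*$ continuous in $f$ and the characters span a weak$^*$ dense subspace. Applying it to $f=\g{\cdot}$ gives $\g{\p}\g{s;\q}\g{\p}^{-1}=\g{s}\g{s;\q}\g{s;\p}$, and \eqref{2_eq:other} follows in the same way.

\begin{definition}
A solution over $A$ is a measurable function $\varphi:A\to\mathbb{T}$ satisfying \eqref{1_eq:pentagon}. A quantum dilogarithm over $A$ is a solution which also satisfies \eqref{1_eq:inversion} for some constant $c$.
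\end{definition}

\begin{remark}
In terms of the distribution $\widetilde\varphi=\F^{-1}\varphi$, relation \eqref{1_eq:pentagon} is usually written as
$$
\widetilde\varphi(x)\widetilde\varphi(y)\g{x;y}=\int_A\widetilde\varphi(x-z)\widetilde\varphi(z)\widetilde\varphi(y-z)\g{z}\,dz .
$$
The finite quantum dilogarithms of \cite{RW} satisfy this equation up to an additive constant. That constant adds to \eqref{1_eq:pentagon} a multiple of $\psi\mapsto(\int\psi)\,\delta_0$, which is a bounded operator only when $A$ is finite. So no such defect can occur for a bounded function on an infinite group.
\end{remark}

Let $\varphi$ be a solution. Multiplying \eqref{1_eq:pentagon} by $\varphi(\q)^{-1}$ and using \eqref{2_eq:covariance}, we obtain the form of the relation that we will use:
\begin{align}
\label{2_eq:exponential}
\varphi(\q)^{-1}\,\varphi_x(\p)\,\varphi(\q)=\varphi_x(\p+\q)\,\varphi_x(\p),\qquad x\in A.
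\end{align}

\subsection{Compact open subgroups}
\label{2_subsection:compact}

From here to the end of \S\ref{5_subsection:GK} we assume that $A$ has a compact open subgroup $U$. Then $U\cap U^\perp$ is compact and open. The restriction of $\g{\cdot}$ to it is an even character, so it takes the values $\pm1$. Its kernel $V$ is a compact open subgroup with
\begin{align}
\label{2_eq:V}
\g{v}=1,\quad \g{v;v'}=1\qquad (v,v'\in V).
\end{align}
We fix $V$ and put $L=V^\perp$. This is a compact open subgroup containing $V$, and $|L|\,|V|=1$.

\vs

The projections $P_t=1_{t+L}(\p)$, $t\in A/L$, are mutually orthogonal and add up to the identity. Since $1_{t+L}(x)=|V|^{-1}\int_V\g{x-t;v}\,dv$, they are given by
\begin{align}
\label{2_eq:P}
(P_t\psi)(x)=\frac{1}{|V|}\int_V\g{t;v}^{-1}\,\psi(x+v)\,dv .
\end{align}
We use \eqref{2_eq:P} to define $P_t$ on all locally integrable functions. It commutes with translations and with multiplication by $V$-invariant functions, and it is weak$^*$ continuous on $L^\infty(A)$. It fixes the character $\g{s;\cdot}$ if $s\in t+L$, and annihilates it otherwise.

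\begin{lemma}
\label{2_lem:projection}
For $r\in A$, the operator $1_L(\p)\,1_{r+L}(\p+\q)$ is the orthogonal projection $\Pi_r$ onto the space of $V$-invariant functions supported in $r+L$.
\end{lemma}

\begin{proof}
The operator $P_0=1_L(\p)$ is the projection onto the $V$-invariant functions, and it commutes with $1_{r+L}(\q)$. By \eqref{2_eq:Weyl} and \eqref{2_eq:V}, we have $\g{v;\p+\q}P_0=\g{v;\q}P_0$ for $v\in V$. Averaging over $V$ against $\g{r;v}^{-1}$ gives
$$
1_{r+L}(\p+\q)P_0=1_{r+L}(\q)P_0=\Pi_r .
$$
Now take adjoints.
\end{proof}

\begin{lemma}
\label{2_lem:trace}
Let $f,g\in L^\infty(A)$ have compact support. Then $g(\p)f(\p+\q)$ has finite rank, and
$$
\Tr\big(g(\p)f(\p+\q)\big)=\int_Af\ \int_Ag .
$$
\end{lemma}

\begin{proof}
By \eqref{2_eq:other}, and by taking adjoints, it is enough to prove the same assertions for $f(\q)g(\p)$. The operator $f(\q)g(\p)\F$ has the kernel $f(x)\g{x;y}g(y)$. By \eqref{2_eq:V},
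$$
\g{x_0+v;\,y_0+v'}=\g{x_0;y_0}\g{v;y_0}\g{x_0;v'}\qquad(v,v'\in V),
$$
so the kernel has rank at most one on each product of two cosets of $V$. Only finitely many such products meet its support. Hence the rank is finite.

Let $C$ be a compact set containing both supports. The Hilbert--Schmidt inner product of $f(\q)g(\p)$ with $1_C(\q)1_C(\p)$, computed from the above kernels, is $\int f\int g$. It also equals
$$
\Tr\big(1_C(\p)1_C(\q)f(\q)g(\p)\big)=\Tr\big(f(\q)g(\p)\big). \qedhere
$$
\end{proof}

\section{Product formula and Markov operators}

Throughout this section and the next, $\varphi$ is a solution over $A$.

\subsection{The spectrum of a solution}

For $u\in L^\infty(A)$, let $E(u)$ be the weak$^*$ closed linear span of the translates of $u$. Equivalently, it is the weak$^*$ closure of $L^1(A)*u$. The spectrum of $u$ is the closed set
$$
\spec u=\{s\in A:\ \g{s;\cdot}\in E(u)\},
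$$
that is, the support of $\F^{-1}u$. We need two classical facts; see \cite[\S\S 7.2, 7.5, 7.8]{Ru}.
\begin{enumerate}
\item[(S1)] If $u\ne0$, then $\spec u$ is not empty (Wiener's Tauberian theorem).
\item[(S2)] If $\spec u$ is a subgroup, then $E(u)$ is the weak$^*$ closed span of the characters it contains (spectral synthesis for closed subgroups).
\end{enumerate}
For $f\in L^1(A)$, put
$$
\Phi_f(x)=\int_Af(y)\,\varphi(x+y)\,dy .
$$

\begin{proposition}
\label{3_prop:semigroup}
If $f,g\in L^\infty(A)$ have compact support, then
\begin{align}
\label{3_eq:trace}
\Phi_f(x)\,\Phi_g(x)=\Tr\big(g(\p)f(\p+\q)\,\varphi(\q)^{-1}\varphi_x(\p)\varphi(\q)\big).
\end{align}
The space $E(\varphi)$ is an algebra, and $\spec\varphi$ is a nonempty closed subsemigroup of $A$.
\end{proposition}

\begin{proof}
By \eqref{2_eq:exponential} and the cyclicity of the trace, the right side of \eqref{3_eq:trace} equals
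$$
\Tr\big((g\varphi_x)(\p)\,(f\varphi_x)(\p+\q)\big).
$$
By Lemma \ref{2_lem:trace}, this is the left side.

Since $g(\p)f(\p+\q)$ has finite rank, the functional
$$
u\mapsto\Tr\big(g(\p)f(\p+\q)\,\varphi(\q)^{-1}u(\p)\varphi(\q)\big)
$$
is weak$^*$ continuous on $L^\infty(A)$. So it is given by some $h\in L^1(A)$, and \eqref{3_eq:trace} says that $\Phi_f\Phi_g=\Phi_h\in E(\varphi)$. The functions $\Phi_f$ with $f$ bounded and compactly supported are weak$^*$ dense in $E(\varphi)$, and multiplication is separately weak$^*$ continuous. Hence $E(\varphi)$ is an algebra, and $\spec\varphi$ is closed under addition. It is nonempty by (S1).
\end{proof}

\subsection{The product formula}

For $x\in A$ and $r,t\in A/L$, define
\begin{align}
\label{3_eq:j_w}
j(x)=\frac1{|L|}\int_{x+L}\varphi(y)\,dy,\qquad
w(r,t)=\frac1{|L|}\int_{r+L}|(P_t\varphi)(y)|^2\,dy .
\end{align}

\begin{proposition}
\label{3_prop:product}
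One has $\sum_tw(r,t)=1$, $w(r,0)\ge|j(r)|^2$, and
\begin{align}
\label{3_eq:product_w}
j(x+r)\,j(x)=\sum_{t\in A/L}w(r,t)\,j(x+t).
\end{align}
\end{proposition}

\begin{proof}
Since $P_t$ commutes with $1_{r+L}(\q)$, we have $w(r,t)=|L|^{-1}\|P_t(\varphi1_{r+L})\|^2$. Summing over $t$ gives $1$, because $|\varphi|=1$. The unit vector $|L|^{-1/2}1_{r+L}$ lies in the range of $P_0$, and its inner product with $\varphi1_{r+L}$ has modulus $|L|^{1/2}|j(r)|$. This gives $w(r,0)\ge|j(r)|^2$.

\vs

Now take $f=1_{r+L}$ and $g=1_L$ in \eqref{3_eq:trace}. The left side is $|L|^2j(x+r)j(x)$. By Lemma \ref{2_lem:projection}, $g(\p)f(\p+\q)=\Pi_r$. The range of $\Pi_r$ has the orthonormal basis $\psi_y=|V|^{-1/2}1_{y+V}$, where $y+V$ runs over the cosets of $V$ in $r+L$. As $\varphi(\q)$ is unitary, the right side of \eqref{3_eq:trace} is
\begin{align}
\label{3_eq:momentum}
\sum_y\big(\varphi_x(\p)\,\varphi\psi_y,\ \varphi\psi_y\big)
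=\sum_y\int_A\varphi(x+k)\,\big|\F^{-1}(\varphi\psi_y)(k)\big|^2\,dk .
\end{align}
The function $\varphi\psi_y$ is supported in a single coset of $V$. Therefore $|\F^{-1}(\varphi\psi_y)|$ is constant on the cosets of $L=V^\perp$, and \eqref{3_eq:momentum} equals
$$
\sum_{t\in A/L}j(x+t)\sum_y\|P_t(\varphi\psi_y)\|^2 .
$$
Finally, $P_t(\varphi\psi_y)=\psi_yP_t\varphi$, so the inner sum is $|V|^{-1}\int_{r+L}|P_t\varphi|^2=|L|^2w(r,t)$.
\end{proof}

\subsection{Commuting Markov operators}
\label{3_subsection:Markov}

In this subsection and in \S\ref{4_section} we assume that $S=\spec\varphi$ is a subgroup. For totally disconnected groups this will turn out to be automatic. By (S2), $\varphi$ is invariant under $S^\perp$. So $j$ is a function on the countable discrete group
$$
D=A/(L+S^\perp).
$$
For $\mu\in\ell^1(D)$ we put
\begin{align}
\mu^\sharp(x)=\sum_{c\in D}\mu(c)\,j(x+c),\qquad x\in D .
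\end{align}

\begin{lemma}
\label{3_lem:injective}
The map $\mu\mapsto\mu^\sharp$ is injective. In particular, $j\neq0$.
\end{lemma}

\begin{proof}
Choose a lift $\tilde c\in A$ of each $c\in D$, and let $h=|L|^{-1}\sum_c\mu(c)1_{\tilde c+L}\in L^1(A)$. If $\mu^\sharp=0$, then $h$ annihilates all translates of $\varphi$, hence all of $E(\varphi)$. Every character $\chi$ of $D$ has the form $\g{s;\cdot}$ with $s\in S^{\perp\perp}=S$, so it belongs to $E(\varphi)$. Thus $\sum_c\mu(c)\chi(c)=0$ for all $\chi$, and $\mu=0$.
\end{proof}

Let $n(r,\cdot)$ be the image of the probability distribution $w(r,\cdot)$ under $A/L\to D$. By \eqref{3_eq:product_w}, we have $n(r,\cdot)^\sharp=j_r\,j$. So by Lemma \ref{3_lem:injective}, $n(r,\cdot)$ depends only on the class of $r$ in $D$. Proposition \ref{3_prop:product} gives
\begin{align}
\label{3_eq:diagonal}
n(r,0)\ge|j(r)|^2,\qquad r\in D .
\end{align}

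\begin{definition}
For $a,b,c\in D$, put $N(a,b;c)=n(b-a,c-a)$, and define operators $T_a$ on $\ell^1(D)$ by
$$
(T_a\mu)(c)=\sum_{b\in D}N(a,b;c)\,\mu(b).
$$
The same formula defines $T_a\mu$, with values in $[0,\infty]$, for any nonnegative function $\mu$.
\end{definition}

Each $T_a$ preserves positivity and total mass, so it has norm one.

\begin{proposition}
\label{3_prop:commute}
One has
\begin{align}
\label{3_eq:commute}
(T_a\mu)^\sharp=j_a\,\mu^\sharp,\qquad N(a,b;c)=N(b,a;c),\qquad T_aT_b=T_bT_a .
\end{align}
\end{proposition}

\begin{proof}
Replacing $x$ by $x+a$ and $r$ by $b-a$ in \eqref{3_eq:product_w} gives the product formula \eqref{1_eq:product}. Multiplying it by $\mu(b)$ and summing over $b$ gives the first identity. The other two follow from Lemma \ref{3_lem:injective}, because $N(a,b;\cdot)^\sharp=j_aj_b$ and $(T_aT_b\mu)^\sharp=j_aj_b\,\mu^\sharp$ are symmetric in $a$ and $b$.
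\end{proof}

\begin{lemma}
\label{3_lem:irreducible}
For every $d\in D$ there is $r\in D$ with $n(r,d)>0$.
\end{lemma}

\begin{proof}
We claim that $P_t\varphi\ne0$ if and only if $S$ meets $t+L$. If $P_t\varphi=0$, then $P_t$ annihilates $E(\varphi)$, so $S$ misses $t+L$. If $P_t\varphi\neq0$, then $E(P_t\varphi)$ contains a character by (S1). This character lies in $E(\varphi)$ and is fixed by $P_t$, so $S$ meets $t+L$.

Let $\Gamma$ be the set of $d\in D$ such that $n(r,d)>0$ for some $r$. By the claim and \eqref{3_eq:j_w}, $\Gamma$ is the image of $S$ in $D$, hence a subgroup. Given any $r\in D$, choose $t$ with $n(r,t)>0$. By \eqref{3_eq:commute},
$$
n(-r,t-r)=N(r,0;t)=N(0,r;t)=n(r,t)>0 .
$$
Thus both $t$ and $t-r$ lie in $\Gamma$, and so does $r$.
\end{proof}

\section{Subinvariant measure and modular character}
\label{4_section}

\subsection{Construction of a subinvariant measure}

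\begin{proposition}
\label{4_prop:measure}
There are a function $m:D\to(0,\infty)$ and constants $\kappa_d>0$, $d\in D$, such that
\begin{align}
\label{4_eq:measure}
T_am\le m,\qquad m(b+d)\ge\kappa_d\,m(b)\qquad\mbox{for all }a,b,d\in D .
\end{align}
\end{proposition}

\begin{proof}
Choose finite sets $D_1\subset D_2\subset\cdots$ with union $D$, and numbers $\lambda_k\in(0,1)$ tending to $1$. The operators
$$
(1-\lambda_kT_a)^{-1}=\sum_{i\ge0}\lambda_k^i\,T_a^i
$$
are bounded on $\ell^1(D)$ and preserve positivity. They commute with one another by Proposition \ref{3_prop:commute}. Put
$$
G_k=\prod_{a\in D_k}(1-\lambda_kT_a)^{-1}\,\delta_0 ,
$$
so that $G_k\ge\delta_0$. For every $a\in D_k$, commutativity gives
$$
(1-\lambda_kT_a)\,G_k=\prod_{a'\in D_k\setminus\{a\}}(1-\lambda_kT_{a'})^{-1}\,\delta_0\ \ge\ 0 .
$$
Hence the nonnegative function $m_k=G_k/G_k(0)$ satisfies
\begin{align}
\label{4_eq:Green}
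m_k(0)=1,\qquad \lambda_k\,T_am_k\le m_k\quad(a\in D_k).
\end{align}

\vs

By Lemma \ref{3_lem:irreducible}, for each $d\in D$ we can fix $r_d$ with $\kappa_d:=n(r_d,d)>0$. By \eqref{3_eq:commute},
$$
N(b+r_d,b;\,b+d)=N(b,b+r_d;\,b+d)=\kappa_d .
$$
Evaluate \eqref{4_eq:Green} for $a=b+r_d$ at the point $b+d$, and keep a single term of the sum. We get
\begin{align}
\label{4_eq:Harnack}
m_k(b+d)\ge\lambda_k\,\kappa_d\,m_k(b)\qquad\mbox{as soon as }b+r_d\in D_k .
\end{align}
Taking $d=-b$, we see that the sequence $m_k(b)$ is bounded for each $b$. So a subsequence of $m_k$ converges pointwise to a finite function $m$ with $m(0)=1$. Fatou's lemma and \eqref{4_eq:Green} give $T_am\le m$ for every $a$. The limit of \eqref{4_eq:Harnack} is the second inequality in \eqref{4_eq:measure}, and for $b=0$ it shows that $m>0$.
\end{proof}

\subsection{The modular character}

The family of operators $T_a$ is covariant under the translations of $D$. This allows us to replace $m$ by an exponential.

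\begin{proposition}
\label{4_prop:character}
There is a homomorphism $\theta:D\to\mathbb{R}$ such that
\begin{align}
\label{4_eq:character}
\sum_{r\in D}n(r,t)\,e^{2\theta(r)}\le e^{2\theta(t)},\qquad t\in D .
\end{align}
\end{proposition}

\begin{proof}
Let $M$ be a translation invariant mean on $\ell^\infty(D)$, which exists since $D$ is abelian. We write $M_a$ for the mean in the variable $a$. By \eqref{4_eq:measure}, the ratio $m(a+d)/m(a)$ lies between $\kappa_d$ and $\kappa_{-d}^{-1}$. So we may define
$$
2\theta(d)=M_a\log\frac{m(a+d)}{m(a)} .
$$
The invariance of $M$ shows that $\theta$ is additive, and that
$$
M_a\log\frac{m(a+r)}{m(a+t)}=2\theta(r)-2\theta(t).
$$
The inequality $(T_am)(a+t)\le m(a+t)$ implies, for every finite set $R\subset D$, that
$$
\sum_{r\in R}n(r,t)\,\frac{m(a+r)}{m(a+t)}\le1 .
$$
Apply $M_a$, and use Jensen's inequality $M(e^u)\ge e^{M(u)}$ for bounded real $u$. This gives $\sum_{r\in R}n(r,t)e^{2\theta(r)-2\theta(t)}\le1$. Now let $R$ increase to $D$.
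\end{proof}

We call any homomorphism satisfying \eqref{4_eq:character} a modular character of $\varphi$; we do not claim that it is unique.

\begin{proposition}
\label{4_prop:nonzero}
If $\theta=0$ is a modular character of $\varphi$, then $\varphi=1$.
\end{proposition}

\begin{proof}
By \eqref{3_eq:diagonal} and the case $t=0$ of \eqref{4_eq:character},
\begin{align}
\label{4_eq:l2}
\sum_{x\in D}|j(x)|^2\le1 .
\end{align}
For any $\mu,\nu\in\ell^1(D)$ we have
$$
\sum_c\mu(c)\,\nu^\sharp(x+c)=\sum_c\nu(c)\,\mu^\sharp(x+c),
$$
as both sides equal $\sum_{c,c'}\mu(c)\nu(c')j(x+c+c')$. Suppose that $\mu,\nu$ are probability distributions and that $\mu^\sharp,\nu^\sharp$ are summable. Summing over $x$, we get $\sum_x\nu^\sharp(x)=\sum_x\mu^\sharp(x)$. By \eqref{3_eq:commute} and \eqref{4_eq:l2}, this applies to any two of the functions
$$
j^k=(T_0^{k-1}\delta_0)^\sharp\quad(k\ge2),\qquad j_a\,j=(T_a\delta_0)^\sharp\quad(a\in D).
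$$
Hence there is a number $\sigma$ such that
\begin{align}
\label{4_eq:sums}
\sum_xj(x)^k=\sigma\quad(k\ge2),\qquad \sum_xj(x+a)\,j(x)=\sigma\quad(a\in D).
\end{align}

\vs

Suppose that $|j(x)|<1$ for all $x$. Letting $k\to\infty$ in \eqref{4_eq:sums}, we get $\sigma=0$ by dominated convergence. By \eqref{4_eq:l2}, the series
$$
\sum_{x\in D}\frac{j(x)^2}{1-z\,j(x)}
$$
defines a meromorphic function of $z\in\mathbb{C}$. All its Taylor coefficients at $z=0$ equal $\sigma$, so it vanishes identically. On the other hand, by Lemma \ref{3_lem:injective} the function $j$ takes some value $\zeta\neq0$, a finite number $l\ge1$ of times. Then the series has a pole at $z=\zeta^{-1}$ with residue $-l\zeta$, a contradiction.

\vs

Therefore $|j(x_0)|=1$ for some $x_0$, and by \eqref{4_eq:l2} the function $j$ vanishes at all other points. The cases $k=2,3$ of \eqref{4_eq:sums} give $j(x_0)=\sigma=1$. For $a\ne0$ the second sum in \eqref{4_eq:sums} would be zero, so $D=\{0\}$. Thus the average of $\varphi$ over every coset of $L$ is $1$. Since $|\varphi|=1$, this forces $\varphi=1$.
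\end{proof}

Propositions \ref{4_prop:character} and \ref{4_prop:nonzero} together give the following.

\begin{theorem}
\label{4_thm:character}
Let $A$ be a Gaussian group with a compact open subgroup, and let $\varphi\ne1$ be a solution over $A$ whose spectrum is a subgroup. Then $\varphi$ has a modular character $\theta:D\to\mathbb{R}$, and $\theta\neq0$.
\end{theorem}

\section{Local fields and ad\`eles}

\subsection{Totally disconnected groups}

\begin{theorem}
\label{5_thm:main}
Let $A$ be a totally disconnected Gaussian group, and let $\varphi:A\to\mathbb{T}$ be a measurable function satisfying
$$
\varphi(\p)\,\varphi(\q)=\varphi(\q)\,\varphi(\p+\q)\,\varphi(\p).
$$
Then $\varphi=1$ almost everywhere. In particular, if $A\ne\{0\}$, there is no quantum dilogarithm over $A$.
\end{theorem}

\begin{proof}
By van Dantzig's theorem, the compact open subgroups form a basis of neighborhoods of $0$ in $A$. So the results of the preceding sections apply. Since $\mathbb{T}$ has no small subgroups, for each $x\in A$ the character $\g{x;\cdot}$ is trivial on some compact open subgroup $U$. Thus $x$ lies in the compact subgroup $U^\perp$. This has two consequences.

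First, $\spec\varphi$ is a subgroup. Indeed, it is a nonempty closed subsemigroup by Proposition \ref{3_prop:semigroup}. With each element $s$ it contains the closure of $\{s,2s,3s,\ldots\}$. This closure is a closed subsemigroup of a compact group, hence a subgroup, so it contains $0$ and $-s$.

Second, every element of the discrete quotient $D$ of $A$ lies in a finite subgroup. So there is no nonzero homomorphism $D\to\mathbb{R}$.

By Theorem \ref{4_thm:character}, $\varphi=1$. This function satisfies \eqref{1_eq:inversion} only if $\g{\cdot}$ is constant, and then $A=\{0\}$.
\end{proof}

If \eqref{1_eq:pentagon} holds only up to a scalar factor, then a constant multiple of $\varphi$ is a solution. So in that case $\varphi$ is constant.

\begin{corollary}
For any choice of Gaussian exponential, there is no quantum dilogarithm over a nonzero finite-dimensional vector space over a non-Archimedean local field, over the finite ad\`eles of a number field, or over the ad\`eles of a global function field. The additive group of a local field admits a Gaussian exponential with a quantum dilogarithm if and only if the field is $\mathbb{R}$ or $\mathbb{C}$.
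\end{corollary}

\begin{proof}
The groups in the first assertion are totally disconnected. Over $\mathbb{R}$ one has Faddeev's function, and over $\mathbb{C}\cong\mathbb{R}^2$ one can use Proposition \ref{5_prop:tropical} below with $B=\{0\}$.
\end{proof}

\subsection{Relation to the Garoufalidis--Kashaev dilogarithm}
\label{5_subsection:GK}

Groups such as $\mathbb{T}\times\mathbb{Z}$ and $\widehat{\mathbb{Q}_p^\times}\times\mathbb{Q}_p^\times$ have compact open subgroups and do carry quantum dilogarithms. For them Theorem \ref{4_thm:character} becomes a regularity theorem.

Let $u\in L^2_{\rm loc}(A)$, and suppose that $P_tu\in L^2(A)$ for every $t\in A/L$. Then $\F^{-1}P_tu$ is supported in $t+L$, and
$$
\widetilde u=\sum_{t\in A/L}\F^{-1}P_tu
$$
is a locally square integrable function. It is the inverse Fourier transform of $u$, in the sense that $\int u\,\overline{f}=\int\widetilde u\ \overline{\F^{-1}f}$ whenever $f\in L^2(A)$ and $\F^{-1}f$ both have compact support.

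\begin{theorem}
\label{5_thm:Fourier}
Let $A$ be a Gaussian group with a compact open subgroup, let $L$ be as in \S\ref{2_subsection:compact}, and let $\varphi\ne1$ be a solution with $\spec\varphi=A$. Then there is a nonzero continuous homomorphism $\theta:A\to\mathbb{R}$ such that $u=e^\theta\varphi$ has a locally square integrable Fourier transform, and
\begin{align}
\label{5_eq:Fourier}
\int_{t+L}|\widetilde u(y)|^2\,dy\le\int_{t+L}e^{2\theta(y)}\,dy,\qquad t\in A .
\end{align}
\end{theorem}

\begin{proof}
Here $D=A/L$ and $n=w$. Let $\theta$ be given by Theorem \ref{4_thm:character}, and regard it as a function on $A$. It is $V$-invariant, so $P_tu=e^\theta P_t\varphi$. By \eqref{3_eq:j_w} and \eqref{4_eq:character},
$$
\|P_tu\|^2=|L|\sum_{r\in A/L}w(r,t)\,e^{2\theta(r)}\le|L|\,e^{2\theta(t)} .\qedhere
$$
\end{proof}

\begin{remark}
The estimate \eqref{5_eq:Fourier} is sharp. Let $K$ be a non-Archimedean local field with modulus $\|\cdot\|$, let $\varphi$ be the function \eqref{1_eq:GK}, and put $e^{\theta(\alpha,x)}=\|x\|$. In \cite[\S 3.2]{GK2} it is shown that $\widetilde\varphi(\beta,y)=\beta(y-1)^{-1}\|1-y^{-1}\|^{-1}$, the integral being concentrated at $x=y-1$. The factor $e^\theta$ multiplies this by $\|y-1\|$. Hence $\widetilde u(\beta,y)=\|y\|\,\beta(y-1)^{-1}$, and \eqref{5_eq:Fourier} is an equality.
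\end{remark}

\subsection{Groups with real factors}

We now drop the assumption that $A$ has a compact open subgroup. The following variant of the familiar tropical limit of the quantum dilogarithm shows that any Gaussian group can occur as a direct factor of a group carrying a quantum dilogarithm.

\begin{proposition}
\label{5_prop:tropical}
Let $B$ be any Gaussian group, and let $A=\mathbb{R}^2\times B$ with $\g{(\xi,\eta,b)}=e^{2\pi i\xi\eta}\g{b}$. Put $\ell(\xi,\eta,b)=\xi$. Then
$$
\varphi(x)=\begin{cases}\g{x},&\ell(x)>0,\\ 1,&\ell(x)<0\end{cases}
$$
is a quantum dilogarithm over $A$.
\end{proposition}

\begin{proof}
The inversion relation is clear. The operators $\alpha=\ell(\p)=\frac1{2\pi i}\frac{\partial}{\partial\eta}$ and $\beta=\ell(\q)=\xi$ commute, their joint spectral measure is absolutely continuous, and $\ell(\p+\q)=\alpha+\beta$ by \eqref{2_eq:Weyl}. Put $X=\g{\p}$, $Y=\g{\q}$ and $Z=\g{\p+\q}$. By \eqref{2_eq:calculus} and \eqref{2_eq:other},
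\begin{align}
\label{5_eq:braid}
XY=YZ=ZX ,
\end{align}
and $X$, $Y$, $Z$ move the joint spectral subspaces by the maps which send $(\alpha,\beta)$ to
$$
(\alpha,\beta-\alpha),\qquad(\alpha+\beta,\beta),\qquad(2\alpha+\beta,-\alpha),
$$
respectively. The operator $\varphi(\p)$ acts as $X$ where $\alpha>0$ and as the identity elsewhere. The same holds for $\varphi(\q)$ with $Y$ and $\beta$, and for $\varphi(\p+\q)$ with $Z$ and $\alpha+\beta$. Applying the factors from right to left, we find the two sides of \eqref{1_eq:pentagon} on five sectors:
$$
\begin{array}{l|c|c}
\mbox{sector}&\varphi(\p)\varphi(\q)&\varphi(\q)\varphi(\p+\q)\varphi(\p)\\ \hline
\alpha<0,\ \beta<0&1&1\\
\alpha>0,\ \beta<0&X&X\\
\alpha>0,\ \beta>0&XY&ZX\\
\alpha<0,\ \alpha+\beta>0&XY&YZ\\
\beta>0,\ \alpha+\beta<0&Y&Y
\end{array}
$$
These sectors cover the plane up to a null set, and the two columns agree by \eqref{5_eq:braid}.
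\end{proof}

At a complex place, the standard Gaussian exponential comes from the form $\Re z^2$, which has signature $(1,1)$. So the ad\`ele ring of a number field with a complex place carries a quantum dilogarithm, although its finite part does not.

\vs

Two questions lie outside the present argument. The first is whether $\mathbb{R}\times\mathbb{Q}_p$, or the ad\`ele ring of $\mathbb{Q}$, carries a quantum dilogarithm. These groups have no compact open subgroup, and Proposition \ref{5_prop:tropical} does not apply to them either. The second concerns functions which are not of modulus one, as allowed in \cite{GK2}. The positivity of the coefficients in \eqref{3_eq:product_w} comes from the unitarity of $\varphi(\q)$, and we make no claim about such functions.

\begin{thebibliography}{BKMS}

\bibitem[AK1]{AK1} J. E. Andersen and R. Kashaev, \emph{A TQFT from quantum Teichm\"uller theory}, Comm. Math. Phys. {\bf 330} (2014), 887--934.

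\bibitem[AK2]{AK2} J. E. Andersen and R. Kashaev, \emph{Complex quantum Chern--Simons}, arXiv:1409.1208.

\bibitem[BKMS]{BKMS} V. V. Bazhanov, R. M. Kashaev, V. V. Mangazeev and S. M. Sergeev, \emph{Quantum dilogarithms and new integrable lattice models in three dimensions}, arXiv:2512.23338.

\bibitem[CD]{CD} G. Choquet and J. Deny, \emph{Sur l'\'equation de convolution $\mu=\mu*\sigma$}, C. R. Acad. Sci. Paris {\bf 250} (1960), 799--801.

\bibitem[F]{F} L. D. Faddeev, \emph{Discrete Heisenberg--Weyl group and modular group}, Lett. Math. Phys. {\bf 34} (1995), 249--254.

\bibitem[FK]{FK} L. D. Faddeev and R. M. Kashaev, \emph{Quantum dilogarithm}, Modern Phys. Lett. A {\bf 9} (1994), 427--434.

\bibitem[FKV]{FKV} L. D. Faddeev, R. M. Kashaev and A. Yu. Volkov, \emph{Strongly coupled quantum discrete Liouville theory. I}, Comm. Math. Phys. {\bf 219} (2001), 199--219.

\bibitem[FrK]{FrK} I. B. Frenkel and H. K. Kim, \emph{Quantum Teichm\"uller space from the quantum plane}, Duke Math. J. {\bf 161} (2012), 305--366.

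\bibitem[GK1]{GK1} S. Garoufalidis and R. Kashaev, \emph{A meromorphic extension of the 3D index}, Res. Math. Sci. {\bf 6} (2019).

\bibitem[GK2]{GK2} S. Garoufalidis and R. Kashaev, \emph{Quantum dilogarithms over local fields and invariants of 3-manifolds}, arXiv:2306.01331.

\bibitem[J]{J} R. I. Jewett, \emph{Spaces with an abstract convolution of measures}, Adv. Math. {\bf 18} (1975), 1--101.

\bibitem[K]{K} R. Kashaev, \emph{The Yang--Baxter relation and gauge invariance}, arXiv:1510.03043.

\bibitem[Pad]{Pad} \emph{$p$-adic pentagon identity and state integrals on ideal triangulations}, preprint, arXiv:2612.16867.

\bibitem[RW]{RW} D. Radchenko and C. Wheeler, \emph{Real quadratic fields and finite quantum dilogarithms I}, arXiv:2609.21892.

\bibitem[Rig]{Rig} \emph{Single-shift rigidity for finite quantum dilogarithms}, preprint, arXiv:2612.46650.

\bibitem[Ru]{Ru} W. Rudin, \emph{Fourier Analysis on Groups}, Interscience, New York, 1962.

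\bibitem[Sp]{Sp} R. Spector, \emph{Mesures invariantes sur les hypergroupes}, Trans. Amer. Math. Soc. {\bf 239} (1978), 147--165.

\bibitem[W]{W} S. L. Woronowicz, \emph{Quantum exponential function}, Rev. Math. Phys. {\bf 12} (2000), 873--920.

\end{thebibliography}

\end{document}
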